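\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\va}{\varphi}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\Pn}{\mathcal P}
\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\one}{\mathbf 1}
\newcommand{\head}[1]{\par\bigskip\centerline{\bf #1}\nopagebreak\medskip}
\newcommand{\num}[1]{\par\medskip{\bf #1}}
\newcommand{\pf}[1][Proof]{\par\smallskip{\sl #1.}\ }
\newcommand{\rf}[1]{\par\noindent[#1]\ }
\begin{document}
\title{Sharp stability in capacity on compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We estimate the difference of two quasi-plurisubharmonic functions, modulo
constants, in terms of their Monge-Amp\`ere measures. We assume only that a
fixed portion of the mass of one function lies at bounded depth. The H\"older
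exponent is $1/n$ with respect to total variation and $1/(n+1)$ with respect
to Aubin's functional $I$. Both are optimal. This strengthens theorems of Dinew
and Hiep, of B\l ocki, and of Do and Vu, in which the exponent is either absent
or at most $2^{-n}$.
\end{abstract}
\maketitle

\head{INTRODUCTION}

\noindent
The capacity of Bedford and Taylor [BT] provides a mode of convergence under
which the complex Monge-Amp\`ere operator is continuous (see [Xi]). The
stability problem goes in the opposite direction: are two potentials close when
their Monge-Amp\`ere measures are close? On a compact K\"ahler manifold
$(X,\om)$ of dimension $n$ this is well understood for densities in $L^p$,
$p>1$, or in suitable Orlicz spaces ([Ko], [DZ], [GLZ], [LP], [DZZ]). In that
setting Ko\l odziej's uniform estimate is available, and the optimal exponent
is $1/n$.

Less is known for general measures. Dinew and Hiep ([DH], Theorem 2.5) proved
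that normalized functions $u_j,v_j\in\E(X,\om)$ satisfy $u_j-v_j\to0$ in
capacity if $\|\om_{u_j}^n-\om_{v_j}^n\|\to0$ and all these measures are
uniformly absolutely continuous with respect to capacity. Quantitative
estimates were proved by B\l ocki [Bl] for bounded potentials, by Guedj and
Zeriahi [GZ3] for finite energy, and by Do and Vu [DV1], [DV2] for arbitrary
energy, big classes and prescribed singularities. They rest on repeated
integration by parts, which gives an exponent of at most $2^{-n}$, and they
need control of the whole measure of at least one potential. The recent paper
[PSWZ] gives a qualitative theorem for moving singularities and a fixed limit
measure, a direction which we do not pursue.

Here we weaken the hypothesis and find the optimal exponents. Suppose that
$u,v\in\E(X,\om)$, that $\sup_Xu=0$, and that $\om_u^n$ gives mass at least
$\kappa>0$ to the set $\{u>-T\}$. Nothing is assumed about the rest of
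$\om_u^n$, or about $\om_v^n$. We show that
$$|u-v-c|\le\frac{3n}{\kappa}\,\|\om_u^n-\om_v^n\|^{1/n}\,(T-\psi_1-\psi_2)$$
off a pluripolar set, for a constant $c$ and $\om$-psh functions
$\psi_1,\psi_2$ with supremum $0$. This is a case of Theorem 2.1, which covers
big classes and arbitrary singularities. It implies the theorem of Dinew and
Hiep without uniform absolute continuity (Theorem 2.4). By a duality argument
it also raises the exponent in B\l ocki's estimate of $u-v$ by $I(u,v)$ from
$2^{-n}$ to $1/(n+1)$ (Theorems 2.5 and 2.7). Two examples show that the
exponents are optimal and that the assumption on $u$ cannot be dropped.

\head{1. PRELIMINARIES}

\noindent
We fix the notation and list the results that will be quoted.

\num{1.1.} The manifold $X$ is connected and $\int_X\om^n=1$. Put
$$\Pn=\{\psi\in\PSH(X,\om):\ \sup_X\psi=0\}.$$
This set is compact in $L^1(X)$. An inequality between two quasi-psh functions
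which holds almost everywhere holds everywhere. The letter $C$ denotes
constants depending only on $(X,\om)$, and $C(\kappa)$ may also depend on
$\kappa$.

\num{1.2.} Let $\theta$ be a smooth closed real $(1,1)$-form in a big class.
After rescaling it we assume that $\theta\le\om$. For $u\in\PSH(X,\theta)$ we
write $\theta_u^n$ for the non-pluripolar Monge-Amp\`ere measure of [BEGZ]. Its
mass is at most $1$. The class $\E(X,\om)$ of [GZ2] consists of the $\om$-psh
functions with $\int_X\om_u^n=1$, and $\E^1(X,\om)$ of those which in addition
satisfy $\int_X|u|\,\om_u^n<\infty$. As in [DV2], set
$$d_\theta(u,v)=2\int_X\theta_{\max(u,v)}^n-\int_X\theta_u^n-\int_X\theta_v^n .$$
By Proposition 1.7 ii) below, this number is non-negative. It vanishes if $u-v$
is bounded, and also if $\theta=\om$ and $u,v\in\E(X,\om)$.

\num{1.3.} The capacity $C_X(E)$ of a Borel set is the supremum of
$\int_E\om_\va^n$ over $\va\in\PSH(X,\om)$ with $-1\le\va\le0$. We write
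$F_j\to0$ in $C_X$ if $C_X(\{|F_j|>\delta\})\to0$ for each $\delta>0$. We write
$\mu_j\ll C_X$ uniformly if $\sup_j\mu_j(E)\to0$ as $C_X(E)\to0$.

\num{1.4.} Let $\mu=fm$ and $\nu=gm$ be finite positive measures. Besides the
total variation $\|\mu-\nu\|$ we use the Hellinger type distance
$$H(\mu,\nu)=\|f^{1/n}-g^{1/n}\|_{L^n(m)} .$$
It does not depend on $m$ and satisfies the triangle inequality. Moreover
$H(\mu,\nu)\le\|\mu-\nu\|^{1/n}$, because $|x-y|^n\le|x^n-y^n|$ for $x,y\ge0$.

\num{1.5.} A {\sl test measure} is a probability measure $\sigma$ such that
$$A(\sigma):=\sup_{\psi\in\Pn}\int_X|\psi|\,d\sigma<\infty .$$
Such a measure vanishes on pluripolar sets, since each of them lies in the
polar set of an $\om$-psh function ([GZ1]).

\num{1.6.} For $T\ge1$ and $0<\kappa\le1$ we define
$$\K_\theta(T,\kappa)=\Big\{u\in\PSH(X,\theta):\ \sup_Xu=0,\ \
\theta_u^n(\{u>-T\})\ge\kappa\Big\}.$$
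Every normalized potential of positive mass belongs to one of these classes.

\num{1.7. Proposition.} {\sl Let $u,v\in\PSH(X,\theta)$.

i) $\theta_{\max(u,v)}^n=\theta_u^n$ on $\{u>v\}$. If $u\le v$, then
$\theta_u^n\le\theta_v^n$ on $\{u=v\}$.

ii) If $u\le v+O(1)$, then $\int_X\theta_u^n\le\int_X\theta_v^n$.

iii) Let $F$ be quasi-continuous and suppose that
$$P_\theta(F):=\big(\sup\{\psi\in\PSH(X,\theta):\psi\le F\}\big)^*$$
belongs to $\PSH(X,\theta)$. Then $P_\theta(F)\le F$ off a pluripolar set, and
$\theta_{P_\theta(F)}^n$ is carried by $\{P_\theta(F)=F\}$.

iv) If $\theta_u^n=fm$ and $\theta_v^n=gm$, where $m$ vanishes on pluripolar
sets, then for $0\le t\le1$
$$\theta_{(1-t)u+tv}^n\ge\big((1-t)f^{1/n}+tg^{1/n}\big)^n m .$$

v) Every test measure equals $\om_w^n$ for some $w\in\E^1(X,\om)$.

vi) The Monge-Amp\`ere energy $E$ is finite on $\E^1(X,\om)$. For
$y,w\in\E^1(X,\om)$ we have $y\in L^1(\om_w^n)$ and
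$E(y)-E(w)\le\int_X(y-w)\,\om_w^n$.}

\smallskip
For i) and iii) see Proposition 1.4 in [BEGZ] and Chapter 2 of [DDL]. Part ii)
is the theorem of [WN]. Part iv) follows from multilinearity and the inequality
for mixed measures ([Di1]; Proposition 1.11 in [BEGZ]). Part v) is a case of
Theorem C in [GZ2]. For vi) see [GZ2] and Section 2 of [BBGZ].

\medskip
The next two propositions are standard, and we include their short proofs.

\num{1.8. Proposition.} {\sl Let $u,w\in\PSH(X,\theta)$ and $u'=\max(u,w)$.
Then
$$\|\theta_{u'}^n-\theta_u^n\|\le\int_X\theta_{u'}^n-\int_X\theta_u^n
+2\,\theta_u^n(\{u\le w\}).$$}

\pf The two measures agree on $\{u>w\}$. So the left side is at most
$\theta_{u'}^n(\{u\le w\})+\theta_u^n(\{u\le w\})$, and the first of these
terms equals $\int_X\theta_{u'}^n-\theta_u^n(\{u>w\})$. \qed

\num{1.9. Proposition.} {\sl i) If $\va\in\PSH(X,\om)$ and $-T\le\va\le0$, then
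$A(\om_\va^n)\le A(\om^n)+nT$. In particular $C_X(\{\psi\le-k\})\le C/k$ for
$\psi\in\Pn$ and $k>0$.

ii) If $\sigma$ is a probability measure and $\sigma\le N\om^n$, then
$A(\sigma)\le C\log(eN)$.

iii) If $\va,\psi\in\Pn$ and $\ep>0$, then
$\sup_X(\va+\ep\psi)\ge-C\ep\log(e+1/\ep)$.}

\pf i) By monotone convergence it is enough to consider bounded $\psi\in\Pn$.
For $S=\om_\va^i\wedge\om^{n-1-i}$, integration by parts gives
$$\int_X|\psi|\,(\om_\va-\om)\wedge S=\int_X|\va|\,(\om_\psi-\om)\wedge S\le T.$$
Now sum over $i=0,\dots,n-1$.

ii) There is $\alpha>0$ with $\int_Xe^{-\alpha\psi}\om^n\le C$ on $\Pn$
([Ti]). Jensen's inequality yields $\alpha\int_X|\psi|\,d\sigma\le\log(CN)$.

iii) If $\ep$ is bounded below, integrate $\va+\ep\psi$ against $\om^n$. For
small $\ep$, let $\sigma$ be the normalized Lebesgue measure on a ball of
radius $\sqrt\ep$ centred at a zero of $\va$, in a chart of a fixed finite
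atlas. The sub-mean value inequality gives $\int\va\,d\sigma\ge-C\ep$. Part ii)
gives $\int\psi\,d\sigma\ge-C\log(e/\ep)$. \qed

\head{2. STABILITY IN CAPACITY}

\noindent
We start with the pointwise estimate from which the other results are derived.

\num{2.1. Theorem.} {\sl Let $u\in\K_\theta(T,\kappa)$ and
$v\in\PSH(X,\theta)$, and put
$$\Delta=H(\theta_u^n,\theta_v^n)+2\,d_\theta(u,v)^{1/n}.$$
For every $\ep>2n\Delta/\kappa$ there are $c\in\mathbb R$ and
$\psi_1,\psi_2\in\PSH(X,\theta)\cap\Pn$ such that on $X$
\begin{equation}\label{main}
u+\ep(\psi_1-T)\le v+c,\qquad v+c+\ep(\psi_2-T)\le u .
\end{equation}}

The proof needs a lemma on envelopes of the form $P_\theta(bv-(b-1)u)$. Lu and
Nguyen [LN] combined such envelopes with the mixed inequality to prove
uniqueness. The density bound (\ref{dens}) below appears, for densities in an
Orlicz space, in the proof of Theorem 3.2 of [DZZ], where the argument is
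credited to a talk of C.~H.~Lu. In that proof the envelope is then controlled
by Ko\l odziej's uniform estimate, which is not available here. We use instead
two opposite envelopes, and show that both contact sets carry almost all of
$\theta_u^n$.

\num{2.2. Lemma.} {\sl Let $u,v\in\PSH(X,\theta)$ satisfy $u-M\le v\le u+M$ for
a constant $M$, and let $b\ge1$. Put $F_\pm=u\pm b(v-u)$ where $u$ is finite,
and $F_\pm=-\infty$ elsewhere. Then $\rho_\pm=P_\theta(F_\pm)$ are
$\theta$-psh, and the sets $D_\pm=\{\rho_\pm=F_\pm>-\infty\}$ satisfy
$$\theta_u^n(X\setminus D_\pm)\le nb\,H(\theta_u^n,\theta_v^n).$$}

\pf We have $u-bM\le\rho_\pm\le u+bM$. By Proposition 1.7 ii), the measures
$\theta_u^n$, $\theta_v^n$, $\theta_{\rho_+}^n$, $\theta_{\rho_-}^n$ have the
same mass $V\le1$. Let $m$ be their sum, and let $f,g,h_+,h_-$ be their
densities with respect to $m$. The functions $F_\pm$ are quasi-continuous, so
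Proposition 1.7 iii) shows that $h_\pm=0$ off $D_\pm$. It also shows that
$$\tfrac1b\,\rho_++\big(1-\tfrac1b\big)u\le v,\qquad
\tfrac1{b+1}\,\rho_-+\tfrac b{b+1}\,v\le u .$$
Equality holds on $D_+$ and on $D_-$ respectively. Parts i) and iv) of
Proposition 1.7 now give, $m$-almost everywhere,
$$\tfrac1b\,h_+^{1/n}+\big(1-\tfrac1b\big)f^{1/n}\le g^{1/n}\ \text{ on }D_+,
\qquad
\tfrac1{b+1}\,h_-^{1/n}+\tfrac b{b+1}\,g^{1/n}\le f^{1/n}\ \text{ on }D_- .$$
Therefore
\begin{equation}\label{dens}
h_\pm^{1/n}\le\one_{D_\pm}f^{1/n}+b\,|f^{1/n}-g^{1/n}| .
\end{equation}
Taking norms in $L^n(m)$ we get
$V^{1/n}\le\theta_u^n(D_\pm)^{1/n}+bH(\theta_u^n,\theta_v^n)$. The claim
follows, since $x^n-y^n\le n(x-y)$ for $0\le y\le x\le1$. \qed

\pf[Proof of Theorem 2.1] We may assume that $\sup_Xv=0$. If $\ep\ge1$, then
(\ref{main}) holds with $c=0$, $\psi_1=v$, $\psi_2=u$. So let $\ep<1$.

Case I: $u-v$ is bounded. Apply Lemma 2.2 with $b=1/\ep$. It gives
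$$\theta_u^n\big(X\setminus(D_+\cap D_-)\big)\le2n\Delta/\ep<\kappa .$$
Hence there is a point $x\in D_+\cap D_-$ with $u(x)>-T$. As $F_++F_-=2u$, the
numbers $a_\pm=\sup_X\rho_\pm$ satisfy
$$a_++a_-\ge\rho_+(x)+\rho_-(x)=2u(x)>-2T .$$
Set $\psi_1=\rho_+-a_+$, $\psi_2=\rho_--a_-$ and $c=\ep(a_--a_+)/2$. Since
$u\le0$, we have $\ep\rho_\pm\le\pm(v-u)$ almost everywhere. Consequently
$$v-u+c\ge\ep\Big(\psi_1+\frac{a_++a_-}2\Big)\ge\ep(\psi_1-T),$$
$$u-v-c\ge\ep\Big(\psi_2+\frac{a_++a_-}2\Big)\ge\ep(\psi_2-T).$$
Thus (\ref{main}) holds almost everywhere, and so everywhere.

Case II: $u,v$ are arbitrary. For $k\ge T$ put $u_k=\max(u,v-k)$ and
$v_k=\max(v,u-k)$. Both differ from $\max(u,v)$ by at most $k$, so both have
mass $V=\int_X\theta_{\max(u,v)}^n$. Since $\{u>-T\}\subset\{u>v-k\}$,
Proposition 1.7 i) shows that $u_k\in\K_\theta(T,\kappa)$.

The sets $\{u\le v-k\}$ decrease to $\{u=-\infty\}$, which is pluripolar. So
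Proposition 1.8 gives
$$\varlimsup_{k\to\infty}\|\theta_{u_k}^n-\theta_u^n\|\le
V-\int_X\theta_u^n\le d_\theta(u,v).$$
The same holds for $v_k$ and $v$. By 1.4,
$\varlimsup_kH(\theta_{u_k}^n,\theta_{v_k}^n)\le\Delta$. For large $k$, Case I
therefore applies to $u_k,v_k$ with the given $\ep$, and produces $c_k$,
$\psi_{1,k}$, $\psi_{2,k}$. Integrating (\ref{main}) against $\om^n$ shows that
$c_k$ is bounded. Along a subsequence $c_k$ converges, and $\psi_{1,k}$,
$\psi_{2,k}$ converge in $L^1$ to elements of $\PSH(X,\theta)\cap\Pn$. In the
limit we obtain (\ref{main}). \qed

\medskip
The case $\Delta=0$ contains the uniqueness theorem of [Di2], which was not
used in the proof. In general, integration gives the following estimates.

\num{2.3. Theorem.} {\sl Let $u,v,\Delta$ be as in Theorem 2.1, with
$\sup_Xv=0$, and put $\ep=2n\Delta/\kappa$. For every test measure $\sigma$ and
every $\delta>0$,

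i) $\displaystyle\inf_{c\in\mathbb R}\int_X|u-v-c|\,d\sigma\le
\ep\,(T+2A(\sigma))$;

ii) $\displaystyle\int_X|u-v|\,d\sigma\le
C\ep\,\big(T+A(\sigma)+\log(e+1/\ep)\big)$;

iii) $\displaystyle C_X(\{|u-v|>\delta\})\le
\frac{C\ep}\delta\,\big(T+\log(e+1/\ep)\big)$.

\noindent The right sides are read as $0$ if $\ep=0$.}

\pf By continuity of the right sides, we may replace $\ep$ by any larger
number. Then (\ref{main}) gives $|u-v-c|\le\ep(T-\psi_1-\psi_2)$ off a
pluripolar set, which proves i). Taking suprema in (\ref{main}) we find
$$\sup_X(u+\ep\psi_1)-\ep T\le c\le\ep T-\sup_X(v+\ep\psi_2).$$
So $|c|\le\ep T+C\ep\log(e+1/\ep)$ by Proposition 1.9 iii), and ii) follows.
For iii), apply ii) to $\sigma=\om_\va^n$ with $-1\le\va\le0$, and use
Proposition 1.9 i). \qed

\medskip
Let $\eta=\|\theta_u^n-\theta_v^n\|+d_\theta(u,v)$, so that
$\Delta\le3\eta^{1/n}$. Do and Vu ([DV2], Theorem 1.2) estimate the square of
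$\sup_\va\int_X|u-v|^{1/2}\om_\va^n$, with $\va$ as in 1.3. Their bound is at
best $O(\eta^{\gamma2^{-n}})$ with $\gamma<1$, and for low energy weights it
need not be a power of $\eta$. By ii) and the Cauchy--Schwarz inequality, this
quantity is $O(\eta^{1/n}\log(1/\eta))$ as $\eta\to0$, for {\sl every} $u$ of
positive mass.

As in [DV2], the class may vary. Suppose that $v$ is $\theta'$-psh, that
$-s\om\le\theta-\theta'\le s\om$, and that $\theta+s\om\le\om$ with $s\le1$.
Then both functions are $(\theta+s\om)$-psh. By multilinearity, passing to this
form increases their measures, and adds mass at most $Cs$. Thus Theorem 2.3
applies with
$\Delta\le C\big(\|\theta_u^n-(\theta'_v)^n\|+s+d_{\theta+s\om}(u,v)\big)^{1/n}$.

\medskip
From now on $\theta=\om$. The next statement improves Theorem 2.5 of [DH].

\num{2.4. Theorem.} {\sl Let $u_j,v_j\in\E(X,\om)$, and assume that

i) $\sup_Xu_j-\sup_Xv_j\to0$;

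ii) there are $T\ge1$ and $\kappa>0$ with
$\om_{u_j}^n(\{u_j>\sup_Xu_j-T\})\ge\kappa$ for all $j$;

iii) $\|\om_{u_j}^n-\om_{v_j}^n\|\to0$.

\noindent Then $u_j-v_j\to0$ in $C_X$. The numbers in ii) may depend on $j$,
provided that
$$T_j\,\kappa_j^{-1}\,\|\om_{u_j}^n-\om_{v_j}^n\|^{1/n}\to0 .$$}

\pf Apply Theorem 2.3 iii) to $u_j-\sup_Xu_j$ and $v_j-\sup_Xv_j$. \qed

\medskip
In [DH] it is assumed that $\om_{u_j}^n+\om_{v_j}^n\ll C_X$ uniformly. By
Proposition 1.9 i), this implies ii) for every $\kappa<1$. Condition ii)
allows all but a small portion of the mass to concentrate on sets of vanishing
capacity.

\medskip
We turn to estimates in terms of energy. For $u,v\in\E(X,\om)$ and
$0<R<\infty$ put
$$\chi_R(s)=\max(-R,\min(s,R)),\qquad
I_R(u,v)=\int_X\chi_R(u-v)\,(\om_v^n-\om_u^n).$$
For $u,v\in\E^1(X,\om)$ we also allow $R=\infty$, and $I=I_\infty$ is Aubin's
functional. These numbers are non-negative by the comparison principle. The
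estimates of [Bl] and [GZ3] bound $u-v$, modulo constants, by
$I(u,v)^{2^{-n}}$. Do and Vu [DV1], [DV2] extended them to weights such as
$\chi_R$. The following theorem gives a better exponent for every $n\ge2$.

\num{2.5. Theorem.} {\sl Let $u,v\in\E(X,\om)$ with $u\in\K_\om(T,\kappa)$ and
$\sup_Xv=0$. Let $T\le R\le\infty$, and assume $u,v\in\E^1(X,\om)$ if
$R=\infty$. Put $\phi=\chi_R(u-v)$, $\bar\phi=\int_X\phi\,\om^n$ and
$I=I_R(u,v)$. Then for every test measure $\sigma$
\begin{equation}\label{energy}
\int_X|\phi-\bar\phi|\,d\sigma\le
C(\kappa)\Big(I^{\frac1{n+1}}\,(T+A(\sigma))^{\frac n{n+1}}+I\Big).
\end{equation}}

The idea is to add a small multiple of $\sigma$ to the Monge-Amp\`ere measure
of $(u+v)/2$, and to control the change of the potential by Theorem 2.1. The
link with $I$ is the following form of the concavity of the energy.

\num{2.6. Lemma.} {\sl If $y,w,w'\in\E^1(X,\om)$, then
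$$\int_X(w'-y)\,(\om_{w'}^n-\om_w^n)\le I(y,w).$$}

\pf Estimate $E(w)-E(y)$, $E(w')-E(w)$ and $E(y)-E(w')$ by Proposition 1.7 vi),
and add. This gives
$$0\le\int_X(w-y)\,\om_y^n+\int_X(w'-w)\,\om_w^n+\int_X(y-w')\,\om_{w'}^n .$$
It remains to write $w'-w=(w'-y)+(y-w)$. \qed

\pf[Proof of Theorem 2.5] Put $M=T+A(\sigma)$.

Case I: $u,v$ are bounded and $R=\infty$. Set $w=(u+v)/2$ and
$\kappa_0=2^{-n}\kappa$. Let $\sigma_0$ be the restriction of $\om_u^n$ to
$\{u>-T\}$, normalized to have mass $1$. Then
$$\om_w^n\ge2^{-n}\om_u^n\ge\kappa_0\sigma_0,\qquad
\sigma_0\le\kappa^{-1}\om_{\max(u,-T)}^n .$$
So $A(\sigma_0)\le C(\kappa)T$ by Proposition 1.9 i). Put $T'=2A(\sigma_0)+1$.
By Chebyshev's inequality the set $\{w-\sup_Xw>-T'\}$ has $\sigma_0$-measure at
least $1/2$. Hence $w-\sup_Xw\in\K_\om(T',\kappa_0/2)$.

Fix $0<\delta\le\kappa_0$. The measure $\om_w^n+\delta(\sigma-\sigma_0)$ is
positive, and it is a test measure because $w$ is bounded. By Proposition
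1.7 v) there is $w'\in\E^1(X,\om)$ with
$$\om_{w'}^n=\om_w^n+\delta(\sigma-\sigma_0).$$
We apply Theorem 2.1 to $w-\sup_Xw$ and $w'$, for which
$\Delta\le(2\delta)^{1/n}$. It provides $c\in\mathbb R$ and
$\psi_1,\psi_2\in\Pn$ such that, off a pluripolar set,
$$|w-w'-c|\le C(\kappa)\,\delta^{1/n}(T'-\psi_1-\psi_2).$$
The signed measure $\sigma-\sigma_0$ annihilates constants, so
\begin{equation}\label{first}
\Big|\int_X(w-w')\,d(\sigma-\sigma_0)\Big|\le C(\kappa)\,\delta^{1/n}M .
\end{equation}

Next, $u-w=\phi/2$ and $v-w=-\phi/2$. It follows that $I(u,w)+I(v,w)=I/2$, and
both terms are non-negative. By Lemma 2.6,
\begin{equation}\label{second}
\int_X(w'-y)\,d(\sigma-\sigma_0)\le\frac I{2\delta}
\qquad\text{for }y=u\text{ and for }y=v .
\end{equation}
Combining (\ref{first}) and (\ref{second}) for both choices of $y$, we obtain
$$\Big|\int_X\phi\,d(\sigma-\sigma_0)\Big|\le
\frac I\delta+C(\kappa)\,\delta^{1/n}M .$$
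Choose $\delta=\min\big(\kappa_0,(I/M)^{n/(n+1)}\big)$, or let $\delta\to0$ if
$I=0$. Then the right side is bounded by the right side of (\ref{energy}).

The measure $\sigma_0$ does not depend on $\sigma$. So we may use the same
estimate with $\om^n$ in place of $\sigma$ and subtract. Since
$A(\om^n)\le CT$, this gives
\begin{equation}\label{signed}
\Big|\int_X(\phi-\bar\phi)\,d\sigma\Big|\le
C(\kappa)\Big(I^{\frac1{n+1}}M^{\frac n{n+1}}+I\Big).
\end{equation}
Finally let $G$ be one of the sets $\{\phi>\bar\phi\}$, $\{\phi<\bar\phi\}$,
and put $\sigma_G=\one_G\sigma+(1-\sigma(G))\,\om^n$. Then
$$A(\sigma_G)\le A(\sigma)+C,\qquad
\int_X(\phi-\bar\phi)\,d\sigma_G=\int_G(\phi-\bar\phi)\,d\sigma .$$
Applying (\ref{signed}) to these two test measures proves (\ref{energy}).

Case II: $u,v$ are bounded and $R<\infty$. Put $u'=\max(u,v-R)$ and
$v'=\max(v,u-R)$. Then $u'-v'=\phi$ and $\sup_Xv'=0$. As $R\ge T$, we have
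$u'\in\K_\om(T,\kappa)$. The function $\phi+R$ vanishes off $\{u>v-R\}$, and on
this set $\om_{u'}^n=\om_u^n$. Both measures have mass $1$, so
$\int_X\phi\,\om_{u'}^n=\int_X\phi\,\om_u^n$. Using $R-\phi$ in the same way we
get $\int_X\phi\,\om_{v'}^n=\int_X\phi\,\om_v^n$. Thus $I(u',v')=I_R(u,v)$, and
Case I applies to $u',v'$.

Case III: $u,v$ are arbitrary. Suppose first that $R<\infty$. For $k>T$ put
$u^k=\max(u,-k)$ and $v^k=\max(v,-k)$, so that $u^k\in\K_\om(T,\kappa)$. By
Proposition 1.8, $\om_{u^k}^n\to\om_u^n$ and $\om_{v^k}^n\to\om_v^n$ in total
variation. Moreover $\chi_R(u^k-v^k)\to\phi$ boundedly, off a pluripolar set.
So (\ref{energy}) follows from Case II as $k\to\infty$.

If $u,v\in\E^1(X,\om)$, then $u-v$ is integrable with respect to $\om_u^n$,
$\om_v^n$, $\om^n$ and $\sigma$. Dominated convergence then allows us to let
$R\to\infty$. \qed

\medskip
Because the dependence on $A(\sigma)$ is explicit, we get a Moser--Trudinger
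inequality for differences of potentials. For $u=0$, inequalities of this type
were proved in [BB] and [DGL].

\num{2.7. Theorem.} {\sl Let $u,v\in\E^1(X,\om)$ with $u\in\K_\om(T,\kappa)$,
$\int_X(u-v)\,\om^n=0$ and $0<I(u,v)\le1$. There is $a>0$, depending only on
$X,\om,T,\kappa$, such that
$$\int_X\exp\Big(a\,\frac{|u-v|^{1+1/n}}{I(u,v)^{1/n}}\Big)\,\om^n\le2 .$$
In particular $\|u-v\|_{L^p(\om^n)}\le B_p\,I(u,v)^{1/(n+1)}$ for
$1\le p<\infty$, where $B_p$ depends only on $p$, $n$ and $a$.}

\pf For $R=\infty$, neither side of (\ref{energy}) changes when a constant is
added to $v$, so Theorem 2.5 applies. Put $I=I(u,v)$ and
$Y=|u-v|^{1+1/n}I^{-1/n}$. Let $s>0$, and suppose that the set $\{Y>s\}$ has
volume $\lambda>0$. Take $\sigma=\lambda^{-1}\one_{\{Y>s\}}\om^n$ in
(\ref{energy}). By Proposition 1.9 ii) and $I\le1$,
$$s^{\frac n{n+1}}I^{\frac1{n+1}}\le
\big(B\log(e/\lambda)\big)^{\frac n{n+1}}I^{\frac1{n+1}},$$
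where $B$ depends only on $X,\om,T,\kappa$. Hence $\lambda\le e^{1-s/B}$, and
$$\int_Xe^{aY}\om^n\le1+\int_0^\infty ae^{as}e^{1-s/B}\,ds\le2$$
for $a=1/(4B)$. \qed

\medskip
Theorem 2.5 also lets us weaken condition iii) of Theorem 2.4. Define
$$\|\mu-\nu\|_*=\sup\Big\{\Big|\int_X\va\,d(\mu-\nu)\Big|:\
\va\in\PSH(X,\om),\ -1\le\va\le0\Big\}.$$
Part b) below is close in spirit to the results of [DV1]. We include it because
it shows which condition on the measures is necessary and sufficient in the
setting of [DH].

\num{2.8. Theorem.} {\sl Let $u_j,v_j\in\E(X,\om)\cap\Pn$.

a) If $u_j\in\K_\om(T,\kappa)$ for all $j$ and $I_T(u_j,v_j)\to0$, then
$u_j-v_j\to0$ in $C_X$.

b) If $\om_{u_j}^n+\om_{v_j}^n\ll C_X$ uniformly, then $u_j-v_j\to0$ in $C_X$
if and only if $\|\om_{u_j}^n-\om_{v_j}^n\|_*\to0$.}

\pf a) Put $\phi_j=\chi_T(u_j-v_j)$. By Theorem 2.5 and Proposition 1.9 i),
$\phi_j-\bar\phi_j\to0$ in $C_X$ and in $L^1$. It remains to show that every
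cluster point $c$ of $\bar\phi_j$ is $0$. Along a subsequence,
$\bar\phi_j\to c$, $u_j\to u$ and $v_j\to v$ in $L^1$, with $u,v\in\Pn$. Then
$\chi_T(u-v)=c$ almost everywhere. If $c>0$, this forces $u\ge v+c$, which
contradicts $\sup_Xu=\sup_Xv$. The case $c<0$ is symmetric.

b) Write $\mu_j=\om_{u_j}^n$, $\nu_j=\om_{v_j}^n$, and for $k\ge1$ put
$u_j^k=\max(u_j,-k)$, $v_j^k=\max(v_j,-k)$. By Proposition 1.9 i),
$$\eta_k:=\sup_j\,(\mu_j+\nu_j)(\{\min(u_j,v_j)\le-k\})\to0
\quad\text{as }k\to\infty .$$
In particular there is $T$ with $u_j\in\K_\om(T,1/2)$ for all $j$.

Assume that $\|\mu_j-\nu_j\|_*\to0$. The function
$$\chi_T(u_j^k-v_j^k)=\max(u_j^k,v_j^k-T)-\max(v_j^k,u_j^k-T)$$
is a difference of two $\om$-psh functions with values in $[-k,0]$. It equals
$\phi_j$ on $\{\min(u_j,v_j)>-k\}$. Therefore
$I_T(u_j,v_j)\le2k\|\mu_j-\nu_j\|_*+2T\eta_k$. Letting $j\to\infty$ and then
$k\to\infty$, we see that a) applies.

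Conversely, assume that $u_j-v_j\to0$ in $C_X$. Let $\va$ be $\om$-psh with
$-1\le\va\le0$, and put
$S=\sum_{i=0}^{n-1}\om_{u_j^k}^i\wedge\om_{v_j^k}^{n-1-i}$. Proposition 1.8 and
integration by parts give
$$\Big|\int_X\va\,d(\mu_j-\nu_j)\Big|\le
2\eta_k+\int_X|u_j^k-v_j^k|\,(\om_\va+\om)\wedge S .$$
The measure $(\om_\va+\om)\wedge S$ is at most $4^n$ times the Monge-Amp\`ere
measure of $(\va+u_j^k+v_j^k)/4$, hence at most $(4k)^nC_X$. Also
$|u_j^k-v_j^k|\le\min(k,|u_j-v_j|)$. So for fixed $k$ the last integral tends
to $0$, uniformly in $\va$. Now let $k\to\infty$. \qed

\medskip
We finish with two examples on $X=\mathbb P^n$. Put
$p(z)=\frac12\log(1+|z|^2)$ on $\mathbb C^n$, and let $\om=dd^cp$, where
$dd^c=\frac i\pi\partial\bar\partial$. If $U$ is psh on $\mathbb C^n$ and $U-p$
is bounded, then $U-p$ extends to a bounded $\om$-psh function whose measure is
$(dd^cU)^n$. The first example shows that our exponents are optimal (compare
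[DZ] for $L^p$ densities). We make no such claim for the dependence on $T$ and
$\kappa$.

\num{2.9. Example.} Let $\ell=\log|z|-1$, $0<t<1$, $N\ge1$, and
$$u=\max(\ell,0)-p,\qquad v=\max(\ell,t\ell,-tN)-p .$$
Then $-2<u\le u(0)=0$, so $u\in\K_\om(2,1)$. Let $m_r$ be the rotation
invariant probability measure on the sphere $\{\ell=r\}$. For a convex
increasing function $\gamma$, the measure $(dd^c\gamma(\ell))^n$ gives the ball
$\{\ell\le r\}$ the mass $\gamma'(r+)^n$. Hence $\om_u^n=m_0$ and
$\om_v^n=(1-t^n)m_0+t^nm_{-N}$. It follows that
$$u-v=t\min(N,\max(-\ell,0)),\qquad\|\om_u^n-\om_v^n\|=2t^n,\qquad
I(u,v)=Nt^{n+1}.$$

For $N=1$, the number $\inf_c\|u-v-c\|_{L^1}$ is a fixed positive multiple of
$t$. So the exponent $1/n$ of the total variation in Theorem 2.3 cannot be
increased. Neither can the exponent $1/(n+1)$ in Theorems 2.5 and 2.7.

Now take $N=\log(1/t)$ with $t$ small. We have $v\le-tN/4$ for
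$|z|\le t^{1/4}$, and $v\le u\le-\sqrt t/4$ for $|z|\ge t^{1/4}$. Thus
$\sup_Xv\le-\frac t4\log(1/t)$, while $u=v$ on $\{\ell\ge0\}$. So, when both
functions are normalized by their suprema, the logarithm in Theorem 2.3 ii) is
necessary.

\num{2.10. Example.} For $n\ge2$, condition ii) of Theorem 2.4 cannot be
omitted, even for bounded functions. Let $L=\max_i\log|z_i|$,
$L'=\max(L,1+\log|z_1|)$ and $t_j=j^{-1/2}$. Put
$$U_j=\max(L,-j),\qquad V_j=\max\big((1-t_j)U_j-jt_j,\ L'-2\big).$$
Then $U_j-2\le V_j\le U_j$, so $u_j=U_j-p$ and $v_j=V_j-p$ are bounded
$\om$-psh functions. The measure $\om_{u_j}^n$ is the Haar measure of the torus
$\{|z_1|=\dots=|z_n|=e^{-j}\}$. Near this torus $L'-2<-j$, so that
$V_j=(1-t_j)U_j-jt_j$ there. Hence
$$\om_{v_j}^n\ge(1-t_j)^n\om_{u_j}^n,\qquad
\|\om_{u_j}^n-\om_{v_j}^n\|\le2nt_j\to0 .$$
On the other hand $jt_j\to\infty$, so $u_j-v_j\to L-L'+2$ at every $z\ne0$.
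This limit equals $1$ on one open set and $2$ on another. Therefore, whatever
the constants $c_j$, the sequence $u_j-v_j-c_j$ does not tend to $0$ in
Lebesgue measure, nor in $C_X$.

The same functions show that ii) is strictly weaker than uniform absolute
continuity. Indeed $u_j\in\Pn$ and
$\om_{u_j/2}^n\ge2^{-n}(\om^n+\om_{u_j}^n)$. The first summand shows that the
functions $u_j/2$ satisfy ii). The second is carried by the set
$\{u_j\le-j\}$, whose capacity tends to $0$.

\head{REFERENCES}

\rf{BB} R. Berman and B. Berndtsson, {\sl Moser--Trudinger type inequalities
for complex Monge-Amp\`ere operators and Aubin's ``hypoth\`ese
fondamentale''}, arXiv:1109.1263.

\rf{BBGZ} R. Berman, S. Boucksom, V. Guedj and A. Zeriahi, {\sl A variational
approach to complex Monge-Amp\`ere equations}, Publ. Math. IH\'ES {\bf 117}
(2013), 179--245.

\rf{BEGZ} S. Boucksom, P. Eyssidieux, V. Guedj and A. Zeriahi, {\sl
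Monge-Amp\`ere equations in big cohomology classes}, Acta Math. {\bf 205}
(2010), 199--262.

\rf{Bl} Z. B\l ocki, {\sl Uniqueness and stability for the complex
Monge-Amp\`ere equation on compact K\"ahler manifolds}, Indiana Univ. Math. J.
{\bf 52} (2003), 1697--1701.

\rf{BT} E. Bedford and B. A. Taylor, {\sl A new capacity for plurisubharmonic
functions}, Acta Math. {\bf 149} (1982), 1--40.

\rf{DDL} T. Darvas, E. Di Nezza and C. H. Lu, {\sl Relative pluripotential
theory on compact K\"ahler manifolds}, arXiv:2303.11584.

\rf{DGL} E. Di Nezza, V. Guedj and C. H. Lu, {\sl Finite entropy vs finite
energy}, arXiv:2006.07061.

\rf{DH} S. Dinew and P. H. Hiep, {\sl Convergence in capacity on compact
K\"ahler manifolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) {\bf 11} (2012),
903--919. Theorem numbers refer to the arXiv version of April 2009.

\rf{Di1} S. Dinew, {\sl An inequality for mixed Monge-Amp\`ere measures}, Math.
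Z. {\bf 262} (2009), 1--15.

\rf{Di2} S. Dinew, {\sl Uniqueness in $\E(X,\om)$}, J. Funct. Anal. {\bf 256}
(2009), 2113--2122.

\rf{DV1} H.-S. Do and D.-V. Vu, {\sl Quantitative stability for complex
Monge-Amp\`ere equations, I}, Anal. PDE {\bf 18} (2025), 1271--1308.

\rf{DV2} H.-S. Do and D.-V. Vu, {\sl Quantitative stability for the complex
Monge-Amp\`ere equations}, arXiv:2209.00248.

\rf{DZ} S. Dinew and Z. Zhang, {\sl Stability of bounded solutions for
degenerate complex Monge-Amp\`ere equations}, arXiv:0711.3643.

\rf{DZZ} Q.-T. Dang, L. Zhang and B. Zhou, {\sl Uniqueness and stability of
Monge-Amp\`ere potentials in big cohomology classes}, arXiv:2609.00810.

\rf{GLZ} V. Guedj, C. H. Lu and A. Zeriahi, {\sl Stability of solutions to
complex Monge-Amp\`ere flows}, Ann. Inst. Fourier {\bf 68} (2018), 2819--2836.

\rf{GZ1} V. Guedj and A. Zeriahi, {\sl Intrinsic capacities on compact K\"ahler
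manifolds}, J. Geom. Anal. {\bf 15} (2005), 607--639.

\rf{GZ2} V. Guedj and A. Zeriahi, {\sl The weighted Monge-Amp\`ere energy of
quasiplurisubharmonic functions}, J. Funct. Anal. {\bf 250} (2007), 442--482.

\rf{GZ3} V. Guedj and A. Zeriahi, {\sl Stability of solutions to complex
Monge-Amp\`ere equations in big cohomology classes}, Math. Res. Lett. {\bf 19}
(2012), 1025--1042.

\rf{Ko} S. Ko\l odziej, {\sl The Monge-Amp\`ere equation on compact K\"ahler
manifolds}, Indiana Univ. Math. J. {\bf 52} (2003), 667--686.

\rf{LN} C. H. Lu and V.-D. Nguyen, {\sl Complex Hessian equations with
prescribed singularity on compact K\"ahler manifolds}, arXiv:1909.02469.

\rf{LP} C. H. Lu and T.-T. Phung, {\sl On uniqueness of solutions to complex
Monge-Amp\`ere mean field equations}, arXiv:2501.18281.

\rf{PSWZ} K. Pang, H. Sun, Z. Wang and X. Zhou, {\sl Capacity stability of
complex Monge-Amp\`ere equations with moving prescribed singularities},
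arXiv:2607.12797.

\rf{Ti} G. Tian, {\sl On K\"ahler-Einstein metrics on certain K\"ahler
manifolds with $C_1(M)>0$}, Invent. Math. {\bf 89} (1987), 225--246.

\rf{WN} D. Witt Nystr\"om, {\sl Monotonicity of non-pluripolar Monge-Amp\`ere
masses}, Indiana Univ. Math. J. {\bf 68} (2019), 579--591.

\rf{Xi} Y. Xing, {\sl Continuity of the complex Monge-Amp\`ere operator}, Proc.
Amer. Math. Soc. {\bf 124} (1996), 457--467.

\end{document}
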